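\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Gravitational regularization of the classical self-energy of a point charge in a brane world}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A charge on the brane of a Randall-Sundrum spacetime with $p$ compact dimensions, wrapped on those dimensions and pointlike in ordinary space, has been reported to have a finite potential and a finite self-energy. We show that this is an artifact of a light mode approximation: on the fixed background both diverge quadratically. We then prove that the self-energy of the same source is finite once its gravitational field is included. For every $p\geq1$, and arbitrary charge, bare mass and anti-de Sitter radius $\epsilon$, we solve the nonlinear Einstein-Maxwell constraints at a moment of time symmetry. The total energy stays positive and bounded as the source shrinks to a point. For large $\epsilon$ we obtain its value and the first brane correction in closed form, with an error bound. Neither term depends on the bare mass.
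\end{abstract}

\maketitle

\section{Introduction}

The infinite field energy of a point charge is as old as electron theory. Most remedies give the charge a size or alter Maxwell's equations. Arnowitt, Deser and Misner (ADM) found one that does neither \cite{ADM}. They solved the constraints of general relativity for charged dust momentarily at rest, and showed that the total energy tends to $|e|/\sqrt{G_4}$ in the point limit, whatever the bare mass.

Brane worlds seemed to offer another remedy. In the Randall-Sundrum II-$p$ (RSII-$p$) scenarios, $p$ compact dimensions allow gravity to bind a bulk photon to the brane \cite{RS,DRT,Oda}. Extending Ref.~\cite{MPP}, Linares, Morales-T\'ecotl, Pedraza and Pimentel obtained in this background nonsingular scalar and electrostatic potentials, with self-energies of order $e^2/\epsilon$ \cite{LMPP}. A similar statement was later made for the gravitational potential \cite{grav}. As we explain below, the finiteness found in \cite{LMPP} is lost when the exact modes are used.

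It is then natural to ask whether the ADM mechanism operates on a brane. Here the junction condition is nonlinear, with a sign that spoils the usual maximum principle, and the electric energy density does not fall off towards the AdS horizon. For the uncharged case with $p=0$, time symmetric data have been constructed numerically \cite{SS}, by cutting known bulk geometries \cite{TT}, and perturbatively \cite{FE}. Near-horizon geometries are known for a Maxwell field confined to the brane \cite{KR}, and Lichnerowicz equations with nonlinear boundary conditions are studied in \cite{AR}. We know of no treatment of the point limit of a gravitating charge in these models.

Our aim is to supply one. Consider a source of charge $Q\neq0$, bare mass $m_0\geq0$ and coordinate radius $a$. Let $V$ be the volume of the compact dimensions and $\kappa=8\pi G_{5+p}$, and define
\begin{equation}\label{M0}
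M_0=\sqrt{\frac{p+3}{p+2}}\,\frac{|Q|}{\sqrt\kappa},\qquad
\lambda^2=\frac{(p+2)\,\kappa M_0}{4\pi^2(p+3)V}.
\end{equation}
For every $p\geq1$ we prove two statements.

(i) For all $\epsilon$, $Q$ and $m_0$, the constraints have a solution for every sufficiently small $a$, and its energy lies between two positive constants independent of $a$. Every sequence $a\to0$ has a subsequence along which the solutions converge to a solution for the point source, and the energies converge to its energy $E_{self}$.

(ii) As $\lambda/\epsilon\to0$ with $m_0/M_0$ bounded, every such limit obeys
\begin{equation}\label{main}
E_{self}=M_0\left[1-\frac{4}{3\sqrt\pi}\,
\frac{\Gamma\big(\frac32-\frac1{p+2}\big)}{\Gamma\big(1-\frac1{p+2}\big)}\,\frac{\lambda}{\epsilon}
+O\Big((\lambda/\epsilon)^{3/2}\Big)\right].
\end{equation}

Section \ref{setup} fixes the notation and section \ref{fixed} treats the potentials on the fixed background. Statements (i) and (ii) are proved in sections \ref{finite} and \ref{value}. Section \ref{pheno} deals with phenomenology, and we close with a discussion in section \ref{disc}.

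\section{Randall-Sundrum II-$p$ scenarios}\label{setup}

The background consists of two mirror patches of AdS$_{5+p}$ joined along a brane. From now on $\epsilon=1$ unless it is displayed, and
\begin{equation}
n=p+4\geq5,\qquad \alpha=\frac{2}{n-2}\leq\frac23 .
\end{equation}
The cosmological constant is $-n(n-1)/2$ and the tension is $2(n-1)/\kappa$. On each side the metric is
\begin{equation}
z^{-2}\Big(-dt^2+d\vec x^{\,2}+\sum_{i=1}^pR_i^2d\theta_i^2+dz^2\Big),\qquad z=1+s,\quad s\geq0 .
\end{equation}

The source lies on the brane $s=0$ and is uniform along the torus, so no field depends on the $\theta_i$. We write $q=Q/V$. The profile of the source is $\delta_a(\vec x)=a^{-3}\delta_1(\vec x/a)$, where $\delta_1\geq0$ is smooth, is supported in the unit ball and has unit integral.

The operators $\nabla$ and $\Delta$ are the flat ones in $X=(\vec x,s)$. Unmarked integrals are over the half space $s>0$, and a subscript $s$ denotes a derivative. We set
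\begin{equation}
r=|\vec x|,\qquad \rho=\sqrt{r^2+(s+a)^2}.
\end{equation}
The letters $C$ and $c$ denote positive constants which may change from line to line. They depend only on $p$ and $\delta_1$ unless we say otherwise, and never on $a$.

\section{Static potentials on the fixed background}\label{fixed}

\subsection{The exact Green's function}

A static potential satisfies $\nabla\cdot(z^{1-2\nu}\nabla\varphi)=0$, with $-2\varphi_s=q\delta_a$ on the brane. Here $\nu=(p+2)/2$ for the Maxwell field and $\nu=(p+4)/2$ for a massless scalar. The Fourier transform of $\varphi$ in $\vec x$ is $q\hat\delta_1(a\vec k)G(k,z)$, where
\begin{equation}\label{green}
G(k,z)=\frac{z^\nu K_\nu(kz)}{2kK_{\nu-1}(k)} .
\end{equation}
Propagators of this form are well known \cite{GKR,DRT}. We use the recurrence $K_\nu=K_{\nu-2}+2(\nu-1)K_{\nu-1}/k$ and the representation \cite{Ismail}
\begin{equation}
\frac{K_{\nu-2}(k)}{kK_{\nu-1}(k)}=\frac4{\pi^2}\int_0^\infty
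\frac{dm}{m(k^2+m^2)\,[J_{\nu-1}^2(m)+N_{\nu-1}^2(m)]} .
\end{equation}
For a point source they give, on the brane,
\begin{equation}\label{exact}
\varphi(r)=\frac{q}{4\pi r}\left[\nu-1+\frac2{\pi^2}\int_0^\infty
\frac{e^{-mr}\,dm}{m\,[J_{\nu-1}^2(m)+N_{\nu-1}^2(m)]}\right].
\end{equation}
The integrand is positive, so the massive modes cannot cancel the Coulomb term. Since $G(k,1)\sim1/(2k)$ at large $k$, we have $\varphi\sim q/(4\pi^2r^2)$ as $r\to0$, and the energy $\frac12Q\int\delta_a\varphi\,d^3x$ grows as $a^{-2}$. As an example, the electrostatic potential for $p=1$ is exactly
\begin{equation}\label{p1}
\varphi(r)=\frac{q}{8\pi\epsilon r}\left(1+\frac{2\epsilon}{\pi r}\right).
\end{equation}

\subsection{Origin of the finite potentials}

The weight in (\ref{exact}) is the product of a mode evaluated at the observer and the same mode evaluated at the source. In \cite{LMPP} the second factor is replaced by its $J_\nu$ part, and the source is then placed on the brane. There, however, the discarded $N_\nu$ part of a light mode is the larger one, by a factor of order $m^{-2}$. The replacement turns a square into a quantity which is negative at small $m$, and this is what cancels the zero mode.

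Those potentials do describe a source deep in the bulk. As $z_0\to\infty$ at fixed $\xi=kz_0$, $G(k,z_0)$ becomes proportional to $\xi^\nu K_\nu(\xi)/k^2$. For the Maxwell field with $p=1$ and $p=2$ the numerators are proportional to $(1+\xi)e^{-\xi}$ and $\xi K_1+\xi^2K_0/2$. These are the Fourier transforms found in \cite{LMPP}, with $z_0$ in place of $\epsilon$.

\subsection{Bounds on the electric field}

For the Maxwell field let ${\cal E}=-z^{3-n}\nabla\varphi$. It has zero divergence, and ${\cal E}^s=q\delta_a/2$ on the brane. Let ${\cal E}_0=qX/(2\pi^2|X|^4)$ be the flat Coulomb field. We shall need
\begin{align}
|{\cal E}|&\leq C|q|\,z^{3-n}(\rho^{-3}+\rho^{-2}) &&(a\geq0),\label{E1}\\
|{\cal E}-{\cal E}_0|&\leq C|q|\,\rho^{-2} &&(a=0,\ \rho\leq1).\label{E2}
\end{align}

In the sector $|\arg k|\leq\pi/4$, the function $K_\beta$ with $\beta\geq1/2$ has no zeros, and its modulus is comparable to $|k|^{-\beta}(1+|k|)^{\beta-1/2}e^{-{\rm Re}\,k}$. Hence
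\begin{equation}
|kG|+|G_s|\leq C(1+|k|^{-1})\,e^{-s|k|/2}.
\end{equation}
Integration against $|\hat\delta_1(a\vec k)|$ bounds $|\nabla\varphi/q|$ by $C[(s+a)^{-3}+(s+a)^{-2}]$. By Cauchy's inequalities, each derivative in $k$ costs a factor $C/|k|$. A multiplier on $\mathbb R^3$ whose derivatives of each order $l$ are $O(|k|^{d-l})$, with $d>-3$, has a kernel $O(r^{-3-d})$ \cite{Stein}. Splitting at $|k|=1$, we get the second bound $C(r^{-3}+r^{-2})$. The two together give (\ref{E1}).

For $s\leq1$, the large argument form of $K_\beta$ shows that $z^{3-n}kG$ and $-z^{3-n}G_s$ differ from $e^{-ks}/2$ by at most $C|k|^{-1}e^{-s|k|/2}$ in the sector. The same reasoning then gives (\ref{E2}).

\section{Finiteness of the self-energy}\label{finite}

\subsection{The constraints}

We follow the prescription of ADM. The extrinsic curvature and the magnetic field vanish, so the momentum constraints are trivial. The spatial metric is conformal to that of the background, and the densitized electric field is the electrostatic one:
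\begin{equation}
dl^2=f^{-2}\Big(d\vec x^{\,2}+\sum_iR_i^2d\theta_i^2+dz^2\Big),\qquad E^i=f^n{\cal E}^i .
\end{equation}
Gauss's law then holds for every $f>0$. The source is dust with rest mass $m_0\delta_a/V$ per unit coordinate volume of the brane.

The scalar curvature is $2(n-1)f\Delta f-n(n-1)|\nabla f|^2$, and the Hamiltonian constraint equates it to $-n(n-1)+\kappa|E|^2$. Together with its distributional part on the brane, the constraint reads
\begin{align}
S[f]\equiv f\Delta f-\frac n2\big(|\nabla f|^2-1\big)&=Af^{2n-2} &&(s>0),\label{bulk}\\
f_s&=1+\mu\,\delta_af^{n-1} &&(s=0),\label{brane}
\end{align}
where
\begin{equation}\label{Amu}
A=\frac{\kappa|{\cal E}|^2}{2(n-1)}\leq C\lambda^4z^{6-2n}(\rho^{-6}+\rho^{-4}),\qquad
\mu=\frac{\kappa m_0}{2(n-1)V}=\alpha\pi^2\lambda^2\frac{m_0}{M_0}.
\end{equation}
The background is $f=z$. We shall twice use the following identity, valid for $t=s$ and for $t=z$:
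\begin{equation}\label{ident}
S[t\,\omega^{-\alpha}]=\alpha\,\omega^{-1-2\alpha}\big[-t^2\Delta\omega+(n-2)t\,\omega_s\big]
+\frac n2\big(1-\omega^{-2\alpha}\big).
\end{equation}

\subsection{A barrier}\label{barrier}

The main step is to find a function $0<f_-\leq z$ which satisfies (\ref{bulk}) and (\ref{brane}) with $\geq$ in place of equality, and which is controlled uniformly in $a$. We take
\begin{equation}
f_-=\Sigma+F,\qquad \Sigma=s\,u^{-\alpha},\qquad F=h^{-\alpha},
\end{equation}
with
\begin{align}
u&=1+v,\quad v=Bs^4W(\rho), & W(\rho)&=\frac1{\rho^2(1+\rho^2)},\\
h&=1+b\,[g(\rho)+\psi(r)], & g(\rho)&=\frac{\lambda^{7/4}}{\rho\,(\lambda+\rho)^{3/4}} .
\end{align}
Here $\psi$ is the decaying solution on $\mathbb R^3$ of
\begin{equation}\label{psi}
-\Delta\psi=4n\,g(d)/d^2,\qquad d=\max(\ell,r).
\end{equation}
The parameters $B$, $b\geq1$ and $\ell\leq1$ will be chosen independently of $a$, and we assume $0<a\leq\min(\ell,\lambda)$. The term $\Sigma$ absorbs the field energy deep in the bulk, while $F$ absorbs it near the brane.

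A function of $\rho$ with logarithmic slope $j=-\rho W'/W$ satisfies $\rho^2\Delta W/W=j(j-2)-\rho j'$. The slope of $W$ increases from 2 to 4. With $\tau=s(s+a)/\rho^2$, so that $s^2/\rho^2\leq\tau\leq1$, we get
\begin{equation}
sv_s=(4-j\tau)v\geq0,\qquad s^2\Delta v\leq[12-j(10-j)\tau]\,v .
\end{equation}
It follows that $s^2\Delta v+2sv_s\leq20v$, and that
\begin{equation}
-s^2\Delta v+(n-2)sv_s+nv\geq[5(n-4)+j(12-n-j)\tau]\,v\geq5v .
\end{equation}
The last inequality need only be checked at $\tau=0$ and $\tau=1$, and it uses $p\geq1$. From (\ref{ident}), the inequality $u^{1+2\alpha}-u\geq2\alpha v$, and the relation $\alpha+1=n\alpha/2$, we find
\begin{equation}\label{Sig}
S[\Sigma]\geq5\alpha v\,u^{-1-2\alpha},\qquad
\Sigma\Delta\Sigma-\frac n2|\nabla_{\vec x}\Sigma|^2\geq-20\alpha v\,u^{-1-2\alpha}.
\end{equation}

Since $\Delta F=-\alpha F\Delta h/h+n|\nabla F|^2/(2F)$, we have
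\begin{equation}
S[f_-]=S[\Sigma]+F\Delta\Sigma+\frac{n\Sigma}{2F}|\nabla F|^2
-n\nabla_{\vec x}\Sigma\cdot\nabla_{\vec x}F+\frac{\alpha F}{h}\big(-f_-\Delta h+n\Sigma_sh_s\big).
\end{equation}
The sum of the third and fourth terms is at least $-nF|\nabla_{\vec x}\Sigma|^2/(2\Sigma)$. Thus (\ref{Sig}) gives
\begin{equation}\label{Sf}
S[f_-]\geq\alpha v\,u^{-1-2\alpha}\Big(5-\frac{20F}{\Sigma}\Big)
+\frac{\alpha F}{h}\big(-f_-\Delta h+n\Sigma_sh_s\big).
\end{equation}

The slope $j$ of $g$ increases from 1 to $7/4$. Therefore
\begin{equation}\label{gprop}
-\Delta g\geq j(2-j)\frac g{\rho^2}\geq\frac{7g}{16\rho^2},\qquad
0\leq-g_s=j(s+a)\frac g{\rho^2}\leq4(s+a)(-\Delta g).
\end{equation}
Also $\Sigma_s\leq u^{-\alpha}$, so $(s+a)\Sigma_s\leq\Sigma+a$. Suppose now that
\begin{equation}\label{C1}
F\geq8n\min(\rho,\ell).
\end{equation}
For $\rho\leq\ell$ we have $\Sigma+a\leq\rho\leq F/(8n)$, and we apply the last inequality in (\ref{gprop}). For $\rho\geq\ell$ we have $\Sigma+a\leq f_-$ and $d\leq\rho$, and we apply (\ref{psi}). In both cases $-n\Sigma_sh_s\leq\frac12f_-(-\Delta h)$. The last term of (\ref{Sf}) is therefore at least $\alpha F^2(-\Delta h)/(2h)$, which is positive.

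We now compare with the source. Where $\Sigma\geq5F$, the first term of (\ref{Sf}) is at least $\alpha vu^{-1-2\alpha}$. There (\ref{Amu}) and $s/z\leq\min(1,\rho)$ give
\begin{equation}
Af_-^{2n-2}\leq C\lambda^4u^{-4-2\alpha}s^4\min(1,\rho)^4(\rho^{-6}+\rho^{-4})
\leq C\lambda^4s^4W\,u^{-1-2\alpha}.
\end{equation}
This region is settled by taking $B=C\lambda^4$ with $C$ large enough.

Where $\Sigma<5F$, the source is at most $C\lambda^4F^2h^{-4}(\rho^{-6}+\rho^{-4})$. Since $v=B\Sigma^4u^{4\alpha}W$ and $u\leq1+B$, the first term of (\ref{Sf}) is at least $-CB(1+B)F^4W$. So the bulk inequality holds everywhere provided that
\begin{align}
-\Delta h&\geq C\lambda^4h^{-3}(\rho^{-6}+\rho^{-4}),\label{C2}\\
-\Delta h&\geq CB(1+B)\,h^{1-2\alpha}W.\label{C3}
\end{align}

On the brane $\Sigma=0$ and $\Sigma_s=1$, and the required inequality is $-\alpha hh_s\geq\mu\delta_a$. Its left side is positive, and for $r\leq a$ it is at least $cb^2\lambda^2a^{-3}$. By (\ref{Amu}) it suffices that $b^2\geq Cm_0/M_0$.

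\subsection{Choice of the parameters}\label{param}

For $\rho\leq\lambda$ we have $h\geq bg\geq b\lambda/(2\rho)$. For $\rho\geq\lambda$ we have $h\geq1$ and $g\geq\frac12(\lambda/\rho)^{7/4}$. In both ranges (\ref{gprop}) implies (\ref{C2}) once $b\geq C(1+\lambda^2)$. It remains to arrange (\ref{C1}) and (\ref{C3}).

\subsubsection{Arbitrary charge}

Fix $\lambda$, on which the constants may now depend. Put $\ell=b^{-3}$ and let $b$ be large. The source in (\ref{psi}) has total integral at most $C\ln b$, and $\psi\leq C/\ell$, so $\psi\leq C\ln b/d$. With $\sigma=\min(\rho,d)\geq\min(\rho,\ell)$ we obtain
\begin{equation}
h\leq1+\frac{Cb\ln b}{\sigma},\qquad -\Delta h\geq cb\,\frac{g(\sigma)}{\sigma^2}.
\end{equation}
Thus $h\min(\rho,\ell)^{3/2}\to0$ uniformly as $b\to\infty$. This gives (\ref{C1}), because $F\geq h^{-2/3}$. Moreover
\begin{equation}
h^{1-2\alpha}W(\rho)\leq C(b\ln b)^{1-\alpha}(1+\sigma^{-1})W(\sigma)
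\leq C(b\ln b)^{1-\alpha}\frac{g(\sigma)}{\sigma^2},
\end{equation}
so (\ref{C3}) also holds for large $b$. A barrier therefore exists for all $Q$ and $m_0$.

\subsubsection{Small charge}

For statement (ii) we need $b$ and $\ell$ to stay fixed as $\lambda\to0$. Choose $b$ to meet the two lower bounds found above, and take $\ell=(8n)^{-3}/9$. Since $g\leq(\lambda/\rho)^{7/4}$, we have $\psi\leq C\lambda^{7/4}/(1+r)$. For small $\lambda$ it follows that $h\leq2+1/\rho$, which gives (\ref{C1}). The right side of (\ref{C3}) is then at most $C\lambda^{9/4}g/\rho^2$, so that condition holds too.

In the rest of the paper the constants may depend on $b$, $\ell$ and an upper bound for $\lambda$. They are uniform in the limit considered in (ii).

\subsection{Solution of the constraints}

In terms of $U=f^{-1/\alpha}$, Eqs.~(\ref{bulk}) and (\ref{brane}) are semilinear:
\begin{equation}
-\alpha\Delta U+\frac n2U^{1+2\alpha}=AU^{-3},\qquad
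-\alpha U_s\big|_{s=0}=U^{1+\alpha}+\mu\delta_aU^{-1}.
\end{equation}
The function $U_0=z^{-1/\alpha}$ is a subsolution, and $f_-^{-1/\alpha}\geq U_0$ is a supersolution.

On the half ball $|X|<R$ we impose $U=U_0$ on the curved boundary. Between the two barriers the nonlinear terms are Lipschitz in $U$, and they become increasing after a large multiple of $U$ is added to both sides of each equation. Monotone iteration \cite{Sattinger}, started at $U_0$, then gives a least weak solution above $U_0$, and this lies below every supersolution above $U_0$. In particular these solutions increase with $R$. By elliptic regularity they converge to a smooth solution on the closed half space.

We have thus found the largest solution $f\leq z$ of the constraints. It does not depend on the choice of barrier, and
\begin{equation}\label{sandwich}
f_-\leq f\leq z .
\end{equation}
The proper radius of the source is at most $Ca^{1-\alpha}=Ca^{p/(p+2)}$, so it does shrink to a point of ordinary space.

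\subsection{The energy}

Let $w=z-f\geq0$. Equation (\ref{bulk}) is equivalent to
\begin{equation}\label{div}
-\nabla\cdot(f^{-n}\nabla w)=Af^{n-3}-\frac n2f^{-n-1}|\nabla w|^2 .
\end{equation}
Let $\zeta_R$ be a smooth function of $|X|/R$, equal to 1 for $|X|\leq R$ and to 0 for $|X|\geq2R$. The total energy is
\begin{equation}\label{mass}
M=\frac{2(n-1)V}{\kappa}\,{\cal M},\qquad
{\cal M}=\lim_{R\to\infty}\int f^{-n}\nabla w\cdot\nabla\zeta_R .
\end{equation}
With $z^{-n}$ in place of $f^{-n}$, this is the usual Hamiltonian surface integral \cite{CH} for the lapse $1/z$ and the relative metric perturbation $2w/z$, averaged over radii and counted on both sides of the brane. We show below that the replacement does not change the limit. At lowest order in $\kappa$, Eqs.~(\ref{div}) and (\ref{brane}) reduce $M$ to $m_0$ plus the electrostatic energy of section \ref{fixed}.

Fix $R_0>0$, on which the constants may depend, and let $a<R_0/4$ and $R\geq R_0$. On the shell $R/2\leq|X|\leq4R$, the bound (\ref{sandwich}) gives
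\begin{equation}
cz\leq f\leq z,\qquad
w\leq\alpha(sv+h-1)\leq C\lambda^{7/4}\Big(\frac{z^5}{R^4}+\frac1{1+r}\Big),
\end{equation}
while $Af^{n-3}\leq C\lambda^4z^{3-n}R^{-4}$. Since $n\geq5$, integration over the shell yields
\begin{equation}\label{shell1}
\int_{shell}z^{-n}w^2\leq C\lambda^{7/2}R,\qquad
\int_{shell}Af^{n-3}(1+w)\leq\frac{C\lambda^4}{R}.
\end{equation}
Multiply (\ref{div}) by $w\eta^2$, with $\eta$ a cutoff supported in the shell. There is no brane term, and the gradient term on the right has the favorable sign. Hence
\[
\int f^{-n}\eta^2|\nabla w|^2\leq4\int f^{-n}w^2|\nabla\eta|^2+2\int Af^{n-3}w\eta^2 ,
\]
and so
\begin{equation}\label{shell2}
\int_{R\leq|X|\leq2R}z^{-n}|\nabla w|^2\leq\frac{C\lambda^{7/2}}{R}.
\end{equation}
Summing (\ref{div}) over dyadic shells shows that the limit (\ref{mass}) exists, and that
\begin{equation}\label{tail}
\Big|{\cal M}-\int f^{-n}\nabla w\cdot\nabla\zeta_R\Big|\leq\frac{C\lambda^{7/2}}{R}.
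\end{equation}
At $R=R_0$, Eqs.~(\ref{shell2}) and (\ref{tail}) bound $M$ independently of $a$.

By (\ref{shell1}), (\ref{shell2}) and the Cauchy-Schwarz inequality, inserting a factor $1+O(w)$ in (\ref{mass}) changes the integral by $O(1/R)$. This justifies the replacement of $f^{-n}$ by $z^{-n}$. It also lets us insert $\chi=\max(1-w,0)^n$. Because $f\geq1-w$, Eq.~(\ref{div}) implies $-\nabla\cdot(\chi f^{-n}\nabla w)\geq\chi Af^{n-3}$. The brane term is nonnegative, so
\begin{equation}
{\cal M}\geq\int\chi Af^{n-3}.
\end{equation}
On a fixed half ball far out along the brane, $w\leq1/2$ for all $a$. There $A$ converges as $a\to0$ to a function which, by (\ref{exact}), is not identically zero. Thus $M$ is bounded away from zero for small $a$.

Finally, (\ref{sandwich}) and elliptic estimates make the solutions precompact in $C^2$ on compact sets which exclude the origin. A limit as $a\to0$ solves the constraints for the point source away from the origin, and obeys the same bounds with $a=0$. By (\ref{tail}) its energy is the limit of the energies. This proves (i).

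\section{Value of the self-energy}\label{value}

We now take any such limit, so that $\rho=|X|$, and let $\lambda$ be small.

\subsection{Comparison with the flat solution}

Put $\omega=(z/f)^{1/\alpha}$ and $\Psi=1+z(\omega-1)$. This extends a variable used in \cite{FE} for $p=0$. With $P_\beta(x)=x^{1+\beta}-1-(1+\beta)(x-1)$, the identity (\ref{ident}) turns the constraints into
\begin{equation}\label{Psi}
-\alpha\nabla\cdot(z^{-n}\nabla\Psi)=Az^{n-3}\omega^{-3}-\frac n2z^{-n-1}P_{2\alpha}(\omega),\qquad
-\alpha\Psi_s\big|_{s=0}=P_\alpha(\Psi).
\end{equation}
Without tension and cosmological constant, $A$ would be $A_0=\alpha\lambda^4/\rho^6$, and a solution would be
\begin{equation}
H=\sqrt{1+\lambda^2/\rho^2}.
\end{equation}
This is the extremal geometry of \cite{Myers}, smeared over the torus. It satisfies
\begin{equation}\label{H}
-\alpha\Delta H=A_0H^{-3},\qquad \alpha|\nabla H|^2=A_0H^{-2},\qquad \alpha\Delta(H^{-1})=3A_0H^{-5}.
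\end{equation}

We claim that $D=\Psi-H$ obeys
\begin{equation}\label{D}
|D|\leq C\lambda^{7/4}\rho^{-3/4}\qquad(\rho\leq\rho_1),
\end{equation}
where $\rho_1\leq1$ depends only on $n$.

Write $t=\lambda/\rho$. From (\ref{sandwich}) we have $1\leq\omega\leq\max(u,h)$. Thus for $\rho\leq1$ the quantities $\omega-1$, $\Psi-1$ and $H-1$ are all $O(\min(t,t^{7/4}))$. As $\alpha\leq2/3$, this gives
\begin{equation}\label{P}
P_\alpha(\Psi)\leq Ct^{7/4},\qquad P_{2\alpha}(\omega)\leq C\min(t^{7/3},t^{7/2}).
\end{equation}
Let $\omega_*=1+(H-1)/z=H(1+O(s))$. Since $\omega-\omega_*=D/z$, we can write $Az^{n-3}(\omega^{-3}-\omega_*^{-3})=-\gamma D$ with a function $\gamma\geq0$. By (\ref{E2}), $A=A_0(1+O(\rho))$. Subtracting the equations for $\Psi$ and $H$, we obtain
\begin{equation}
\big|-\alpha\nabla\cdot(z^{-n}\nabla D)+\gamma D\big|
\leq C\big(\rho A_0H^{-3}+|\nabla H|+P_{2\alpha}(\omega)\big)\leq C\lambda^{7/4}\rho^{-11/4}.
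\end{equation}
In addition $|D_s|\leq C\lambda^{7/4}\rho^{-7/4}$ on the brane, and $|D|\leq C\lambda^{7/4}$ at $\rho=\rho_1$.

The positive function $Y=\rho^{-3/4}-\frac18s\rho^{-7/4}$ satisfies $-\Delta Y\geq\frac{57}{128}\rho^{-11/4}$, and $-Y_s=\frac18\rho^{-7/4}$ on the brane. We choose $\rho_1$ so small that, for $\rho\leq\rho_1$,
\[
-\nabla\cdot(z^{-n}\nabla Y)\geq c\rho^{-11/4},\qquad -\nabla\cdot(z^{-n}\nabla\rho^{-3/2})\geq0 .
\]
Since $D=O(1/\rho)$ at the origin, the maximum principle gives $|D|\leq C\lambda^{7/4}Y+\theta\rho^{-3/2}$ for every $\theta>0$. Letting $\theta\to0$ proves (\ref{D}). In particular $|D|/H\leq C\lambda$.

\subsection{Expansion of the energy}

We multiply (\ref{Psi}) by $\zeta/H$, where $\zeta=\zeta_{\rho_1/2}$, and integrate by parts. The reason for this choice is that $1/H$ solves the flat equation linearized about $H$, so the terms linear in $D$ will cancel. The origin contributes nothing, since $1/H=O(\rho)$ and $\Psi=O(1/\rho)$.

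On the support of $\nabla\zeta$ we have $w=O(\lambda^{7/4})$, $H=1+O(\lambda^2)$ and $\alpha\nabla\Psi=(1+O(w))\nabla w+O(w^2)$. So (\ref{shell2}) and (\ref{tail}) give
\begin{equation}
\alpha\int z^{-n}H^{-1}\nabla\Psi\cdot\nabla\zeta={\cal M}+O(\lambda^{7/2}).
\end{equation}
In the other gradient term we put $\Psi=H+D$, move the derivative off $D$, and use (\ref{H}):
\begin{equation}
\alpha\int\zeta z^{-n}\nabla\Psi\cdot\nabla H^{-1}
=-\int\zeta z^{-n}A_0H^{-4}\Big(1+\frac{3D}{H}\Big)+O(\lambda^{15/4}).
\end{equation}
The error comes from $|D|\,|\nabla H^{-1}|\leq C\lambda^{15/4}\rho^{-15/4}$.

By (\ref{P}), the term containing $P_{2\alpha}$ is $O(\lambda^{7/2})$. On the brane $|P_\alpha(\Psi)-P_\alpha(H)|\leq Ct^{7/4}|D|$, whose integral is also $O(\lambda^{7/2})$. Therefore
\begin{equation}\label{M1}
{\cal M}=\int\zeta\left[\frac{Az^{n-3}}{\omega^3H}+\frac{A_0}{z^nH^4}\Big(1+\frac{3D}H\Big)\right]
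+\int_{s=0}\zeta\,\frac{P_\alpha(H)}{H}+O(\lambda^{7/2}).
\end{equation}

Taylor expansion gives
\begin{equation}
\frac{z^{n-3}}{\omega^3H}=H^{-4}\Big[1+ns-\frac{3s}H-\frac{3D}H+O\big((\lambda+\rho)^2\big)\Big].
\end{equation}
Remainders of this order are negligible, because $\int\zeta A_0H^{-4}(\lambda+\rho)^2=O(\lambda^4|\ln\lambda|)$.

We may also replace $A$ by $A_0$. Indeed, up to a remainder of the same order, the difference is a multiple of $\int\zeta H^{-4}{\cal E}_0\cdot({\cal E}-{\cal E}_0)$. This integral vanishes, since $\zeta H^{-4}{\cal E}_0$ is radial and ${\cal E}$ and ${\cal E}_0$ carry the same flux through every hemisphere.

The terms in $D$ now cancel in (\ref{M1}). Removing the cutoff costs $O(\lambda^4)$, and we are left with
\begin{equation}\label{M2}
{\cal M}=2\int A_0H^{-4}-3\int sA_0H^{-5}+\int_{s=0}\frac{P_\alpha(H)}{H}+O(\lambda^{7/2}).
\end{equation}

The first term equals $\alpha\pi^2\lambda^2$, which by (\ref{M0}) and (\ref{mass}) contributes $M_0$ to the energy. For the second, let $Z=H^{-1}-1+\frac12(H^2-1)$. It is $O(\rho^{-2})$ at the origin and $O(\rho^{-4})$ at infinity. As $H^2$ is harmonic, Green's identity gives
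\[
3\int sA_0H^{-5}=\alpha\int s\,\Delta Z=\alpha\int_{s=0}Z .
\]
With $\beta=\alpha/2=1/(p+2)$, the second and third terms of (\ref{M2}) thus add up to
\begin{equation}
\int_{\mathbb R^3}\left[\Big(1+\frac{\lambda^2}{r^2}\Big)^{\beta}-1-\beta\frac{\lambda^2}{r^2}\right]d^3x
=2\pi\lambda^3\,\frac{\Gamma(-\frac32)\,\Gamma(\frac32-\beta)}{\Gamma(-\beta)}
=-\frac{4\pi^{3/2}}{3}\alpha\lambda^3\,\frac{\Gamma(\frac32-\beta)}{\Gamma(1-\beta)} .
\end{equation}
Dividing by $\alpha\pi^2\lambda^2$ and restoring $\epsilon$, we arrive at (\ref{main}). This proves (ii).

\section{Phenomenology}\label{pheno}

\subsection{Self-energy in four dimensional terms}

The zero modes define a Gaussian charge $e$ and an Einstein frame Newton constant $G_4$ by $e^2=pQ^2/(8\pi\epsilon V)$ and $G_4=(p+2)\kappa/(16\pi\epsilon V)$. Equation (\ref{M0}) becomes
\begin{equation}
M_0=\sqrt{\frac{p+3}{2p}}\,\frac{|e|}{\sqrt{G_4}},\qquad
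\frac\lambda\epsilon=\sqrt{\frac{4G_4M_0}{\pi(p+3)\epsilon}} .
\end{equation}
For one and two compact dimensions this gives
\begin{equation}
E_{self}^{(p=1)}\simeq\sqrt2\,\frac{|e|}{\sqrt{G_4}}\Big(1-0.515\,\frac\lambda\epsilon\Big),\qquad
E_{self}^{(p=2)}\simeq\frac{\sqrt5}{2}\,\frac{|e|}{\sqrt{G_4}}\Big(1-0.556\,\frac\lambda\epsilon\Big).
\end{equation}
For the elementary charge, $\lambda/\epsilon$ is small whenever $\epsilon$ is well above the Planck length. As in four dimensions, the self-energy is then about a tenth of the Planck mass. It is a statement about the classical theory and does not explain the mass of the electron.

\subsection{Cavendish experiment}

The bounds on $\epsilon$ in \cite{LMPP} rest on the approximate potentials and have to be revised. For $p=1$, Eq.~(\ref{p1}) implies that the potential at radius $r$ inside a sphere of radius $r_1$ and unit charge is
\begin{equation}
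\frac1{r_1}+\frac\epsilon\pi L(r,r_1),\qquad L(r,r_1)=\frac1{rr_1}\ln\frac{r_1+r}{r_1-r}.
\end{equation}
We adopt the idealization of the experiment \cite{WFH} used in \cite{LMPP}: four spheres of radii $(r_a,r_b,r_c,r_d)=(0.60,0.94,0.947,1.27)$ m, the outer two oppositely charged. To first order in $\epsilon$, the ratio of the inner to the outer voltage is
\begin{equation}
\frac\epsilon\pi\,\frac{L(r_b,r_c)-L(r_a,r_c)-L(r_b,r_d)+L(r_a,r_d)}{1/r_c-1/r_d}\simeq4.0\,\frac{\epsilon}{1\,{\rm m}} .
\end{equation}
The limit $2\times10^{-16}$ quoted there gives $\epsilon\lesssim5\times10^{-17}$ m, instead of $3\times10^{-7}$ m. Stellar cooling remains far more restrictive \cite{FG}.

\section{Discussion}\label{disc}

The RSII-$p$ geometry does not by itself regularize a point charge. Its massive modes add to the Coulomb field and make the divergence worse. The self-energy becomes finite when the charge is allowed to deform the geometry. We proved this for any number $p\geq1$ of compact dimensions and any charge, without expanding in $\kappa$ or truncating the continuum of modes. For large $\epsilon$ the scale of the answer is $|e|/\sqrt{G_4}$ rather than $e^2/\epsilon$. Its leading term $M_0$ is the known extremal mass of flat higher dimensional space \cite{Myers}, and the brane lowers it by a fraction proportional to $\epsilon^{-1/2}$ at fixed $e$ and $G_4$.

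Like the ADM result, ours concerns the energy of conformally flat data at a moment of time symmetry. We have not shown that these data are static, nor studied their evolution, and the fields remain singular at the source. We have also not shown that different sequences $a\to0$ give exactly the same limit. By (\ref{main}), any dependence on the sequence, the profile or the bare mass is at most of relative order $(\lambda/\epsilon)^{3/2}$.

A bounded potential can also arise from backreaction, at least for the Kaluza-Klein photon of the torus. The exact waves of Chamblin and Gibbons \cite{CG} add $z^{-2}{\cal H}(dt-R_1d\theta_1)^2$ to the metric, where ${\cal H}$ solves the scalar equation. If ${\cal H}$ is the positive scalar potential of section \ref{fixed}, the Kaluza-Klein potential is ${\cal H}/(1+{\cal H})$, which is Coulombic far away and finite at the source. Whether the bulk Maxwell field has a static solution of this kind remains open, as does the value of the self-energy when $\lambda\gg\epsilon$.

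\end{document}
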